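\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tp}{\mathsf{t}}

\title[Computably compact copies of subsets of the interval]{Having a computably compact copy is $\Sigma^1_1$-complete for c.e.~closed subsets of $[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the index set of c.e.~closed subsets of $[0,1]$ that are homeomorphic to a computably compact space is $\Sigma^1_1$-complete. This confirms a conjecture that Badaev, Bazhenov, Goncharov, Kalmurzayev and Melnikov made for arbitrary computable Polish spaces. The same holds for $\Pi^0_1$ subsets of $[0,1]$, and for c.e.~presented Boolean algebras with a computable copy. We also prove that a compact Polish space $K$ has a computable Polish presentation if, and only if, the Banach space $\mathcal{C}[K;\mathbb{R}]$ has a computable presentation.
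\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about compact Polish spaces, viewed up to homeomorphism. There are three standard ways to describe such a space by an algorithm:
\begin{enumerate}
\item as a computable Polish space, by computing distances on a dense sequence;
\item as a computably compact space, by also computing arbitrarily fine finite covers;
\item as a c.e.~closed or $\Pi^0_1$ subset of a fixed space, such as $[0,1]$.
\end{enumerate}
Precise definitions are given in the next section. Of the three, (2) carries the most information and has the best developed theory~\cite{DM}. One would therefore like to know when a description of type (1) or (3) can be traded for one of type (2).

\subsection{The classification problem}
The trade is not always possible. The first compact computable Polish spaces with no computably compact copy came from algebraic topology~\cite{HKS,LMN}. Koh, Melnikov and Ng~\cite{KMN} then found a c.e.~closed example in the unit square. Examples in $[0,1]$ were given independently by Badaev, Bazhenov, Goncharov, Kalmurzayev and Melnikov~\cite{BBGKM} and by Bosserhoff~\cite{Bos}, both using the method of Feiner~\cite{Fei}. This leaves the following question.

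\begin{center}
Q1: \emph{How hard is it to tell whether a space has a computably compact copy?}
\end{center}

It is shown in~\cite{BBGKM} that the corresponding index set is not arithmetical, and we know of no better lower bound in any class of compact spaces. The authors of~\cite{BBGKM} conjecture that the index set, taken over all computable Polish spaces, is $\Sigma^1_1$-complete.

The examples $K$ in~\cite{KMN,BBGKM} have the further property that the Banach space $\mathcal{C}[K;\mathbb{R}]$ is computably presentable. So computable compactness is not the topological counterpart of that property, and we may ask what is.

\begin{center}
Q2: \emph{For which compact $K$ does $\mathcal{C}[K;\mathbb{R}]$ have a computable presentation?}
\end{center}

For Stone spaces, Q2 was answered by Bazhenov, Harrison-Trainor and Melnikov~\cite{BHM}.

\subsection{Results}
We answer both questions. An oracle $A$ is \emph{low$_k$} if $A^{(k)} \leq_T \emptyset^{(k)}$.

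\begin{theorem}\label{thm:main}
For every $\Sigma^1_1$ set $S \subseteq \omega$ there is a uniformly c.e.~closed sequence $(C_i)_{i\in\omega}$ of perfect subsets of $[0,1]$ such that:
\begin{enumerate}
\item if $i \in S$, then $C_i$ is homeomorphic to a computable closed subset of $[0,1]$;
\item if $i \notin S$, then $C_i$ has no computably compact presentation, even relative to an oracle that is low$_k$ for some $k$.
\end{enumerate}
\end{theorem}

Thus the conjecture holds, and it holds already inside the unit interval. The proof gives two further completeness results.

\begin{corollary}\label{cor:index}
The following index sets are $\Sigma^1_1$-complete:
\begin{enumerate}
\item the computable Polish spaces, and also the c.e.~closed subsets of $[0,1]$, that have a computably compact presentation;
\item the $\Pi^0_1$ subsets of $[0,1]$ that have a computably compact presentation;
\item the c.e.~presented Boolean algebras that have a computable copy.
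\end{enumerate}
\end{corollary}

Our second theorem is an effective Banach--Stone duality.

\begin{theorem}\label{thm:banach}
For a non-empty compact Polish space $K$, the following are equivalent:
\begin{enumerate}
\item $K$ has a computable Polish presentation;
\item $\mathcal{C}[K;\mathbb{R}]$ has a computable Banach presentation.
\end{enumerate}
\end{theorem}

Whether (2) implies (1) is McNicholl's question, in the form recorded in~\cite{BHM}. The implication from (1) to (2) is mentioned there without proof. It is posed as an open problem in~\cite{BBGKM}, where the failure of the obvious argument is explained. We do not treat the locally compact variant of that problem.

Let us indicate what is needed for Theorem~\ref{thm:main}. As in~\cite{BBGKM}, we build a Boolean algebra and replace its atoms by intervals. Arbitrary structures can be coded into Boolean algebras in a Borel way~\cite{CG,GHM}. However, no coding preserves degree spectra, since low Boolean algebras have computable copies~\cite{DJ}. Feiner's method does detect a single jump, but it does so at the finite levels of the jump hierarchy, and an invariant of bounded level cannot give $\Sigma^1_1$-hardness. Our task is to make that one jump matter at all computable ordinal levels.

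We combine Feiner's method with two known techniques. One is Wehner's diagonalisation against families of finite sets~\cite{Weh}. The other is the use of temporary labels, which goes back to Selivanov and Goncharov; we follow its use in~\cite{DKLLMT,HT,Tur}. The closest precedent is Harrison-Trainor's theorem~\cite{HT} that decidable presentability of structures is $\Sigma^1_1$-complete. Both techniques have to be modified, because a neighbourhood of a point may contain finitely many pieces that have nothing to do with the point.

\section{Preliminaries}

\subsection{Presentations of spaces}
A \emph{computable Polish presentation} of a space consists of a compatible complete metric $d$ and a dense sequence $(x_i)$ of \emph{special points} such that the reals $d(x_i,x_j)$ are uniformly computable. It is \emph{computably compact} if, given $n$, we can compute a finite cover by balls of radius $2^{-n}$ centred at special points. A \emph{computable Banach presentation} is a computable Polish presentation for the norm metric in which the vector space operations are computable.

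A non-empty closed subset of a computable Polish space is \emph{c.e.~closed} if it contains a dense computable sequence or, equivalently, if the set of basic open balls meeting it is c.e. It is $\Pi^0_1$ if its complement is c.e.~open, and \emph{computable closed} if it is both. A c.e.~closed set inherits a computable Polish presentation. For computable closed subsets of $[0,1]$ or $2^\omega$ this presentation is computably compact. All these notions relativise; see~\cite{DM}.

\subsection{Stone spaces}
We write $\Clop(X)$ for the algebra of clopen subsets of a space $X$, and $X^{(n)}$ for its $n$th Cantor--Bendixson derivative. A closed set $X\subseteq 2^\omega$ is \emph{$A$-decidable} if the tree $\{\sigma : [\sigma]\cap X\neq\emptyset\}$ is $A$-computable.

\begin{fact}[{\cite[Section 2]{HKS}; see also \cite{DM}}]\label{fact:clop}
If $X$ has an $A$-computably compact presentation, then $\Clop(X)$ has an $A$-computable copy.
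\end{fact}

\begin{fact}[\cite{MS}]\label{fact:MS}
For each $j\in\omega$ there is, up to homeomorphism, a unique countable compact metric space $E_j$ whose $j$th derivative is a singleton. Every countable compact metric space $Q$ with $Q^{(n+1)}=\emptyset$ is a finite disjoint sum of spaces $E_j$ with $j\leq n$.
\end{fact}

We also use the Kreisel--Shoenfield--Wang normal form.

\begin{fact}[{see \cite[Theorem 14.XVIII]{Rog}}]\label{fact:KSW}
Every $\Pi^0_{n+2}(A)$ sentence is equivalent to one of the form $\exists^\infty i\,\theta_i$, where the $\theta_i$ are $\Pi^0_n(A)$. This is uniform in $n$ and in the sentence.
\end{fact}

\section{Proofs}

We first prove a version of Theorem~\ref{thm:main} for sequences of open subsets of $2^\omega$. We then transfer it to Stone spaces, and from there to $[0,1]$. The proof of Theorem~\ref{thm:banach} is independent of the rest.

\subsection{Patterns and coloured trees}

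\begin{definition}
A \emph{pattern} is a sequence $\cO=(O_n)_{n\in\omega}$ of open subsets of $2^\omega$. An \emph{isomorphism} of patterns is a homeomorphism of $2^\omega$ that takes the $n$th set of one onto the $n$th set of the other, for all $n$.

A pattern is \emph{$A$-effective} if $O_n$ is c.e.~open relative to $A^{(4n+12)}$, uniformly in $n$. It is \emph{almost effective} if, for some $k$, $O_n$ is c.e.~open relative to $\emptyset^{(\max(4n+12,k))}$, uniformly in $n$.
\end{definition}

If $A$ is low$_k$, then every $A$-effective pattern is almost effective. Each pair consisting of a number $k$ and a c.e.~operator defines an almost effective pattern, so we have an effective list $(\cM^e)_{e\in\omega}$ of all of them.

\begin{proposition}\label{prop:core}
Uniformly in a computable linear order $L$, we can produce a $\emptyset$-effective pattern $\cO$ and a $\emptyset'$-effective pattern $\cO^*$ such that:
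\begin{enumerate}
\item if $L$ is ill-founded, then $\cO^*\cong\cO$;
\item if $L$ is well-founded, then $\cO^*$ is not isomorphic to any almost effective pattern.
\end{enumerate}
\end{proposition}

Both patterns will come from trees. A \emph{coloured tree} is a tree $T\subseteq\omega^{<\omega}$ with the following structure. Every node $u$ is either a leaf or an \emph{inner} node, which has all the children $ui$, $i\in\omega$. Every node has a \emph{sort} $s\in\omega$. Nodes of the same sort have the same length, and are either all leaves or all inner. Every leaf has a \emph{colour}, which is a finite subset of $\omega$.

For $u=(i_1,\ldots,i_d)$ let $\bar u=0^{i_1}1\cdots0^{i_d}1$. The \emph{cone} of $u$ is $[\bar u]\subseteq 2^\omega$. The \emph{site} of $u$ is its cone if $u$ is a leaf, and the point $\bar u0^\omega$ if $u$ is inner. We identify an inner node with its site. Note that the cones of its children converge to it. The pattern $\cO(T)$ is defined as follows:
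\begin{itemize}
\item $O_{3s}$ is the union of the cones of the nodes of sort $s$;
\item $O_{3s+1}$ is $O_{3s}$ with the sites of these nodes removed;
\item $O_{3n+2}$ is the union of the cones of the leaves whose colour contains $n$.
\end{itemize}

Call two coloured trees \emph{equivalent} if they become isomorphic when, under each node, the leaves of any given sort and colour are merged into one leaf whenever there are only finitely many of them.

\begin{lemma}\label{lem:equiv}
Equivalent coloured trees have isomorphic patterns.
\end{lemma}

\begin{proof}
Each point of $2^\omega$ either lies in exactly one site or corresponds to an infinite branch. Match inner nodes and branches by the isomorphism. A merged leaf corresponds to a finite union of cones, which is a Cantor set; match these by arbitrary homeomorphisms. The resulting bijection preserves the sets $O_n$. It takes cones of inner nodes, and clopen subsets of cones of leaves, to clopen sets. These sets generate $\Clop(2^\omega)$, so the bijection is a homeomorphism.
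\end{proof}

Next we read sorts and colours off an arbitrary pattern $\cM=(M_n)$. A point $p$ \emph{has sort $s$} if $p\in M_{3s}\setminus M_{3s+1}$. Its \emph{colour} is $\{n: p\in M_{3n+2}\}$. Isomorphisms preserve both notions. A \emph{name of sort $s$} is a string $\sigma$ with $[\sigma]\subseteq M_{3s}$ and $[\sigma]\not\subseteq M_{3s+1}$. It names the leftmost point of $[\sigma]\setminus M_{3s+1}$. The named points of sort $s$ are dense among the points of sort $s$. If $\cM\cong\cO(T)$ and $s$ is a sort of inner nodes, then the points of sort $s$ form a discrete set, so all of them are named.

Put $H=\emptyset^{(\omega)}$, and let $J_n=\emptyset^{(4(3n+2)+12)}$ be the oracle allowed for $O_{3n+2}$ in a $\emptyset$-effective pattern. From $e$ and $s$ we can compute an $r$ such that $\emptyset^{(r)}$ decides which strings are names of sort $s$ in $\cM^e$, and computes the points they name. Hence, uniformly in $e$ and $s$:
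\begin{itemize}
\item[(N1)] $H$ computes the names, the named points, and their colours;
\item[(N2)] for all $n$ above a computable bound, $J_n'$ decides whether $n$ belongs to the colour of a given named point of sort $s$.
\end{itemize}

\subsection{The construction}
We build coloured trees $T$ and $T^*$ and put $\cO=\cO(T)$ and $\cO^*=\cO(T^*)$. The subtrees immediately below the root will be called blocks. Each block works against one pattern $\cM^e$, and different $e$ use disjoint sets of sorts. We fix $e$, write $\cM=\cM^e$, and suppress $e$ from the notation. Everything below is uniform in $e$ and $L$.

\subsubsection{Blocks}
Let $L^+$ be $L$ with a new greatest element $\top$. Each inner node of a block has a \emph{type}. There are two \emph{top types} $\tp_0$ and $\tp_1$. The other types are the sequences $(j;a_1,\ldots,a_d)$ with $j\in\{0,1\}$, $d\geq1$, and $a_1>\cdots>a_d$ in $L^+$. The \emph{successors} of such a sequence are the types that extend it by one entry. The successors of $\tp_c$ are $(c;\top)$ and all $(j;a)$ with $j\in\{0,1\}$ and $a\in L$.

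Nodes of both top types have the same sort, the \emph{top sort}. There is one sort for each pair $(j,d)$, shared by all types $(j;a_1,\ldots,a_d)$. For each of these inner sorts $s$ we reserve a sort $s^\flat$ of leaves. We also reserve a sequence of further sorts of leaves, the \emph{test sorts}.

Suppose we are given a set $\Lambda(t)\subseteq\omega$ of \emph{labels} for each type $t$. Let $c\in\{0,1\}$, and let $W$ be a set of pairs $(k,y)$, where $k\in\omega$ and $y$ is a finite set. In a \emph{block $B(c,W)$}, the root has type $\tp_c$, and a node of type $t$ and sort $s$ has exactly the following children.
\begin{itemize}
\item[(B1)] For each successor $t'$ of $t$, infinitely many nodes of type $t'$.
\item[(B2)] Leaves of sort $s^\flat$: infinitely many of each two-element colour, and at least one of each colour $\{n\}$. There are finitely many of colour $\{n\}$ if, and only if, $n\in\Lambda(t)$.
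\item[(B3)] If $t$ is a top type, then for each $(k,y)\notin W$, infinitely many leaves of the $k$th test sort and colour $y$.
\end{itemize}
This determines the block up to equivalence. Two sub-constructions supply $\Lambda$ and the sets $W$. Both watch the point $m$ of $\cM$ that has the least name of the top sort, if there is such a name.

\subsubsection{The labelling sub-construction}
Its aim is to find out which top type $m$ has. For a named point $p$ of $\cM$ of an inner sort $s$, let $\lambda(p)$ be the set of all $n$ such that some neighbourhood of $p$ contains no named point of sort $s^\flat$ and colour $\{n\}$. By (N1), $\lambda(p)$ is $\Sigma^0_3(H)$, that is, c.e.~in $H''$, uniformly in the name.

The following process is computable in $H''$. It enumerates the sets $\Lambda(t)$, using codes $\langle h,t\rangle$ as labels, and it \emph{ties} named points to types. A \emph{task} is a tuple $(p,t,t',r)$ such that $p$ has been tied to $t$, $t'$ is a successor of $t$, and $r\in\omega$.

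\smallskip
\emph{Phase $0$.} Put $\langle0,t\rangle$ into $\Lambda(t)$, for every $t$. Wait until $m$ is found and $\langle 0,\tp_c\rangle$ appears in $\lambda(m)$ for some $c$. Tie $m$ to $\tp_c$ for the first such $c$.

\emph{Phase $h\geq1$.} Put $\langle h,t\rangle$ into $\Lambda(t)$, for every $t$. Take the untreated task $(p,t,t',r)$ with the least code. Wait until both of the following have happened:
\begin{itemize}
\item $\langle h,\tilde t\,\rangle$ has appeared in $\lambda(\tilde p)$ whenever $\tilde p$ is tied to $\tilde t$;
\item $\langle h,t'\rangle$ has appeared in $\lambda(p')$ for some named point $p'$ that has the sort of $t'$ and is within $2^{-r}$ of $p$.
\end{itemize}
Then tie $p'$ to $t'$, declare the task treated, and put all labels of the form $\langle h-1,\cdot\rangle$ into all the sets $\Lambda(\cdot)$.

\smallskip
The process \emph{stalls} if some phase never ends. If it does not stall, then every task is eventually treated, and all the sets $\Lambda(t)$ are equal. For $c\in\{0,1\}$, let
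\[
\varphi_c:\quad\text{the process stalls, or it ties $m$ to $\tp_{1-c}$.}
\]
At least one of $\varphi_0,\varphi_1$ is true. Both are $\Sigma^0_2(H'')$, that is, $\Sigma^0_4(H)$. So we can write
\[
\varphi_c\iff\exists l\,\forall r\,\psi_c(l,r),\qquad\text{where $\psi_c$ is $\Sigma^0_2(H)$.}
\]

\subsubsection{The omitting sub-construction}
Its aim is to ensure that, when $\varphi_c$ fails, $m$ matches no node of type $\tp_c$ in $T^*$. Among the named points of the $k$th test sort within $2^{-k}$ of $m$, let $q_k$ be the one with the least name. Let $x_k$ be its colour. If $m$ or $q_k$ does not exist, put $x_k=\omega$. A known finite jump decides whether $q_k$ exists and finds its name. So the sets $x_k$ are uniformly $H$-computable, and there is a computable function $\nu$ such that
\begin{equation}\label{eq:ahead}
J_n'\text{ uniformly decides whether $n\in x_k$, for $n\geq\nu(k)$.}
\end{equation}
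Call a set \emph{even} or \emph{odd} if it is finite and its size has that parity. Define
\begin{align*}
D_0&=\{(k,x_k): x_k\text{ is even}\},\\
D_1&=\{(k,x_k): x_k\text{ is odd, and no $x_{k'}$ with $k'>k$ is even}\},
\end{align*}
and $D=D_0\cup D_1$. These sets are $\Pi^0_2(H)$. If $D_0$ is infinite, then $D_1$ is empty. If $D_0$ is finite, then $D_1$ contains $(k,x_k)$ for almost all $k$ such that $x_k$ is odd. Therefore:
\begin{itemize}
\item[(D1)] one of $D_0$, $D_1$ is finite;
\item[(D2)] if every $x_k$ is finite, then $D$ is infinite.
\end{itemize}
Let $\cW$ be the family of subsets of $D$ that are finite or cofinite in $D$. By (D1), its members are exactly the sets
\begin{equation}\label{eq:W}
(D\cap F)\cup(E\setminus F'),\qquad F,F'\text{ finite sets of pairs},\quad E\in\{\emptyset,D_0,D_1\}.
\end{equation}
List them as $(W_i)_{i\in\omega}$, where $i$ codes $F$, $F'$ and the choice of $E$. Put
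\[
W_{i,c,l}=W_i\cup\{(k,y)\in D:\exists r\leq k\ \neg\psi_c(l,r)\}.
\]
The sets $W_i$ and $W_{i,c,l}$ are uniformly $\Pi^0_2(H)$. Since $D$ has at most one pair for each $k$,
\begin{equation}\label{eq:dich}
W_{i,c,l}=W_i\text{ if }\forall r\,\psi_c(l,r),\quad\text{and}\quad W_{i,c,l}\text{ is cofinite in $D$ otherwise.}
\end{equation}
In particular, $W_{i,c,l}\in\cW$.

\subsubsection{The two trees}
Below the root of $T$ we place infinitely many blocks $B(c,W_i)$, for all $e,c,i$. Below the root of $T^*$ we place infinitely many blocks $B(c,W_{i,c,l})$, for all $e,c,i,l$.

\subsection{Properties of the two trees}
The three lemmas of this subsection prove Proposition~\ref{prop:core}.

\begin{lemma}\label{lem:eff}
The trees can be built so that $\cO$ is $\emptyset$-effective and $\cO^*$ is $\emptyset'$-effective.
\end{lemma}

\begin{proof}
The children of each inner node will be indexed by an infinite computable set of parameters, so the trees, their leaves and their sorts will be computable. It then suffices that $J_n$ (for $T$) or $J_n'$ (for $T^*$) uniformly decides whether $n$ is in the colour of a given leaf.

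Say that a $\Pi^0_1(H)$ sentence $\theta$ is \emph{refuted at $N$} if a counterexample is found within $N$ steps, using only the columns $\emptyset^{(j)}$, $j\leq N$, of $H$. This is decidable in $J_N$. A false sentence is refuted at all large $N$.

A \emph{conditional leaf} is given by such a sentence $\theta$, a finite \emph{target} $y$, and a bound $b$ exceeding the elements of $y$. If $\theta$ is true, its colour is $y$. Otherwise, let $N\geq b$ be least such that $\theta$ is refuted at $N$. The colour is then a \emph{fallback} $y\cup z$, where $z\subseteq\{N,N+1\}$ is specified below. The oracle $J_n$ can tell whether $N$ exists and is at most $n$, and if so can find it. So $J_n$ decides whether $n$ is in the colour, provided $z$ is computable from $N$. If $z$ is computed using $J_N'$, then $J_n'$ decides this.

For (B2), use Fact~\ref{fact:KSW} to write $n\notin\Lambda(t)$ as $\exists^\infty j\,\theta_j$ with $\theta_j\in\Pi^0_1(H)$. For each $j$, create one conditional leaf with sentence $\theta_j$, target $\{n\}$ and fallback $\{n,N\}$. Add one leaf of each colour $\{n\}$, and infinitely many leaves of each two-element colour.

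For (B3), write $(k,y)\notin W$ as $\exists j\,\theta_j$ with $\theta_j\in\Pi^0_1(H)$. For each $j$, create infinitely many conditional leaves of the $k$th test sort, with sentence $\theta_j$ and target $y$. This gives (B3), as long as every fallback $y'$ satisfies $(k,y')\notin W$.

In $T$, the set $W$ is given as in \eqref{eq:W}. Take $b$ above all numbers occurring in $F$. Let $y'$ be $y\cup\{N\}$ or $y\cup\{N,N+1\}$, chosen to be odd if $E$ is $D_0$, and even in the other two cases. Then $(k,y')$ lies in neither $F$ nor $E$.

In $T^*$, take $b\geq\nu(k)$ and use \eqref{eq:ahead}. Let $y'=y$ if $N\in x_k$, and $y'=y\cup\{N\}$ otherwise. Then $y'\neq x_k$, so $(k,y')\notin D\supseteq W$.
\end{proof}

The last paragraph of this proof is the only place where the extra jump is used.

\begin{lemma}
If $L$ is ill-founded, then $\cO\cong\cO^*$.
\end{lemma}

\begin{proof}
Every block is repeated infinitely often. By Lemma~\ref{lem:equiv}, it is enough to show that for each $e$ the two trees use the same blocks, up to equivalence. The pairs $(c,W)$ used in $T$ form the set $\{0,1\}\times\cW$. By \eqref{eq:dich}, those used in $T^*$ form a subset of it, which includes $\{c\}\times\cW$ whenever $\varphi_c$ is true. If the process stalls, then both $\varphi_c$ are true and we are done.

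Otherwise all the sets $\Lambda(t)$ are equal. As one $\varphi_c$ is true, it suffices to prove that $B(0,W)$ and $B(1,W)$ are equivalent. Call $a\in L^+$ \emph{wild} if there is an infinite descending sequence below it. Then $\top$ is wild. Below any wild element lie another wild element and all elements that are not wild.

Declare $\tp_0\sim\tp_1$. For the other types, let $t\sim t'$ if they have the same sort and their last entries are equal or both wild. If $t\sim t'$, then the same $\sim$-classes occur among the successors of $t$ and of $t'$. By (B1), each such class occurs infinitely often among the children of a node of either type. So we can match the inner nodes of the two blocks level by level, preserving $\sim$. Matched nodes have the same leaves after merging.
\end{proof}

\begin{lemma}
If $L$ is well-founded, then $\cO^*\not\cong\cM^e$ for every $e$.
\end{lemma}

\begin{proof}
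Suppose $f$ is an isomorphism from $\cM=\cM^e$ to $\cO^*$. Then $m$ exists. If $p$ is a named point of an inner sort $s$, then $f(p)$ is a node of sort $s$. The leaves of sort $s^\flat$ in its cone are its own children, and the preimage of the cone of each of them contains a named point of sort $s^\flat$. By (B2),
\begin{equation}\label{eq:lambda}
\lambda(p)=\Lambda(t),\quad\text{where $t$ is the type of $f(p)$.}
\end{equation}

\emph{Step 1: the process does not stall.} Phase $0$ ends by \eqref{eq:lambda}. Suppose that a phase $h\geq1$ never ends. Then each label $\langle h-1,t\rangle$ belongs to $\Lambda(t)$ and to no other $\Lambda(t')$. If $p$ is tied to $t$, then $\langle h-1,t\rangle\in\lambda(p)$, because phase $h-1$ ended. Hence $f(p)$ has type $t$, and so $\langle h,t\rangle\in\lambda(p)$. Thus the first condition of phase $h$ is met. For the current task $(p,t,t',r)$, the children of $f(p)$ of type $t'$ converge to $f(p)$. Their preimages are named points carrying the label $\langle h,t'\rangle$. So the second condition is met as well, a contradiction.

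\emph{Step 2: if $m$ is tied to $\tp_c$, then $f(m)$ has type $\tp_c$.} Suppose $p$ is tied to $(j;a_1,\ldots,a_d)$. Because of its sort, $f(p)$ has a type $(j;b_1,\ldots,b_d)$. We show by induction on $a_d$ that $b_d\geq a_d$.

Let $a<a_d$. Since all tasks are treated, there are points $p'$ arbitrarily close to $p$ that are tied to $(j;a_1,\ldots,a_d,a)$. Choose one with $f(p')$ in the cone of $f(p)$. Because of its sort, $f(p')$ is a child of $f(p)$. By induction the last entry of its type is at least $a$, so $b_d>a$. As this holds for all $a<a_d$, we get $b_d\geq a_d$.

In the same way, some point $p'$ tied to $(c;\top)$ is mapped to a child of $f(m)$. We have just shown that this child has type $(c;\top)$, which is not a successor of $\tp_{1-c}$.

\emph{Step 3: the contradiction.} Let $c$ be as in Step 2. By Step 1, $\varphi_c$ is false. By \eqref{eq:dich}, $f(m)$ is the root of a block $B(c,W)$ with $W$ cofinite in $D$. Leaves of every test sort accumulate at $f(m)$, so every $q_k$ exists. Each $x_k$ is the colour of a leaf, hence finite. By (D2), $(k,x_k)\in W$ for infinitely many $k$.

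On the other hand, $q_k\to m$. So for almost all $k$ the point $f(q_k)$ lies in the cone of $f(m)$. Then $f(m)$ has a child of the $k$th test sort and colour $x_k$, and (B3) gives $(k,x_k)\notin W$.
\end{proof}

\subsection{Turning a pattern into a Stone space}
We code the $n$th set of a pattern using Cantor--Bendixson rank $2n+4$, in the manner of~\cite{Fei,Bos}.

\begin{proposition}\label{prop:stone}
To each pattern $\cO$ one can assign a Stone space $X(\cO)$, defined up to homeomorphism, so that:
\begin{enumerate}
\item isomorphic patterns give homeomorphic spaces;
\item if $\cO$ is $A$-effective, then $X(\cO)$ has an $A$-decidable copy, uniformly;
\item if $\Clop(X(\cO))$ has an $A$-computable copy, then $\cO$ is isomorphic to an $A$-effective pattern.
\end{enumerate}
\end{proposition}

A \emph{decorated Cantor set} is a compact metric space $X$ with a Cantor subset $K$, its \emph{core}, and a partition of $X\setminus K$ into a sequence of non-empty clopen subsets of $X$, its \emph{pieces}, whose diameters tend to $0$. By compactness, their distances to $K$ also tend to $0$. Each piece has a \emph{tag} $j$, and all pieces with tag $j$ are homeomorphic to one space $Z_j$. We require:
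\begin{itemize}
\item[($\dagger$)] every open set meeting $K$ meets pieces with all but finitely many of the tags in use.
\end{itemize}
Let $P_j\subseteq K$ be the set of points at which the pieces with tag $j$ accumulate. The next lemma is a variant of a classical extension argument; compare~\cite{Pel}.

\begin{lemma}\label{lem:unique}
Let $X$ and $\tilde X$ be decorated Cantor sets that use the same tags and the same spaces $Z_j$. Let $g\colon K\to\tilde K$ be a homeomorphism with $g(P_j)=\tilde P_j$ for all $j$. Assume that, for each $j$, either $P_j=K$ or $Z_j\sqcup Z_j\cong Z_j$. Then $X\cong\tilde X$.
\end{lemma}

\begin{proof}
Glue $X$ and $\tilde X$ along $g$, and fix a metric on the resulting compact space. The diameters of the pieces still tend to $0$. A \emph{partner} of a piece is a piece on the other side with the same tag. We join pieces to partners by edges. The length of an edge is the distance between its two pieces.

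First consider the tags with $P_j=K$. List their pieces, from both sides. At step $a$, join the first unmatched piece $Y$ to an unmatched partner within distance $d(Y,K)+2^{-a}$. This gives a perfect matching whose lengths tend to $0$.

List the remaining pieces as $Y_0,Y_1,\ldots$, and let $\rho_a$ be the distance from $Y_a$ to the union of its partners. If the list is infinite, then $\rho_a\to0$. Otherwise some subsequence with $\rho_a\geq\varepsilon$ converges to a point $x\in K$, and has either a constant tag $j$ or pairwise distinct tags. In the first case $x\in P_j=\tilde P_j$, which is impossible. The second case contradicts ($\dagger$). Join $Y_a$ to a partner within distance $\rho_a+2^{-a}$.

Now the lengths of all edges tend to $0$. A piece is clopen in the glued space, so it has positive distance from its complement. Hence it lies on only finitely many edges. Split each piece into clopen copies of $Z_j$, one for each of its edges; no splitting is needed when $P_j=K$. Along each edge choose a homeomorphism between the two copies. Together with $g$, these give a bijection $X\to\tilde X$ that is continuous off $K$. For each $\varepsilon>0$, it moves points by less than $\varepsilon$ outside finitely many pieces, so it is also continuous at the points of $K$.
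\end{proof}

Given closed sets $Y_\sigma\subseteq2^\omega$ for $\sigma\in2^{<\omega}$, put
\[
\Dec(Y_\sigma)=2^\omega\cup\bigcup_\sigma\{\sigma2y: y\in Y_\sigma\}\subseteq3^\omega .
\]
We identify $3^\omega$ with $2^\omega$ by a computable homeomorphism. Then $\Dec(Y_\sigma)$ is $A$-decidable if the $Y_\sigma$ are uniformly $A$-decidable. Taking all $Y_\sigma$ equal, define
\[
G_n=\Dec(2^\omega\sqcup E_0\sqcup\cdots\sqcup E_n).
\]
By Lemma~\ref{lem:unique}, $G_n$ is the only decorated Cantor set with pieces $2^\omega,E_0,\ldots,E_n$ in which each kind accumulates on the whole core. In particular,
\begin{equation}\label{eq:absorb}
G_n\sqcup G_n\cong G_n\cong G_n\sqcup E_n .
\end{equation}

\begin{lemma}\label{lem:test}
The spaces $G_n$ have uniformly decidable copies. Given $n$ and a $\Sigma^0_{2n+4}(A)$ sentence $\psi$, we can uniformly produce an $A$-decidable set $\Gamma_n(\psi)$ that is homeomorphic to $G_n\sqcup G_{n+1}$ if $\psi$ is true, and to $G_{n+1}$ if $\psi$ is false.
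\end{lemma}

\begin{proof}
For a $\Pi^0_{2n}(A)$ sentence $\theta$, we define a countable $A$-decidable set $Q_n(\theta)$ whose $n$th derivative is a singleton if $\theta$ is true, and is empty otherwise. For $n=0$ take a point or the empty set. For the inductive step, write $\theta$ as $\exists^\infty i\,\theta_i$ and put
\[
Q_{n+1}(\theta)=\{0^\omega\}\cup\bigcup_i0^i1\,Q_n(\theta_i).
\]
True sentences give uniformly decidable copies of the $E_n$, and hence of the $G_n$.

Now write $\neg\psi$ as $\exists^\infty i\,\theta_i$ with $\theta_i\in\Pi^0_{2n+2}(A)$, and let
\[
Y=\Dec\big(2^\omega\sqcup E_0\sqcup\cdots\sqcup E_n\sqcup Q_{n+1}(\theta_{|\sigma|})\big).
\]
Split the last summand using Fact~\ref{fact:MS}. If $\psi$ is false, then copies of $E_{n+1}$ accumulate on the whole core, and $Y\cong G_{n+1}$. If $\psi$ is true, then $Y$ is the sum of $G_n$ and finitely many copies of $E_{n+1}$. By \eqref{eq:absorb}, we can take $\Gamma_n(\psi)=Y\sqcup G_{n+1}$.
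\end{proof}

\begin{definition}
$X(\cO)$ is a decorated Cantor set with core $2^\omega$ that uses exactly the tags $j\geq2$, with $Z_j=G_j$, such that $P_{2n+4}=2^\omega\setminus O_n$ for all $n$, and $P_j=2^\omega$ for all other $j$.
\end{definition}

Lemma~\ref{lem:unique} and \eqref{eq:absorb} give uniqueness and Proposition~\ref{prop:stone}(1). For existence and part (2), let $\cO$ be $A$-effective; every pattern is so for some $A$. By compactness, $[\tau]\not\subseteq O_n$ can be written as $\forall r\,\chi_n(\tau,r)$ with $\chi_n\in\Sigma^0_{4n+12}(A)$. Then
\[
S_n=\{\sigma:\forall\tau\preceq\sigma\ \forall r\leq|\sigma|\ \chi_n(\tau,r)\}
\]
is a $\Sigma^0_{4n+12}(A)$ tree whose set of paths is $2^\omega\setminus O_n$. Take $\Dec(Y_\sigma)$, where
\[
Y_\sigma=G_2\sqcup G_3\sqcup G_{2|\sigma|+4}\sqcup\bigsqcup_{n\leq|\sigma|}\Gamma_{2n+4}(\sigma\in S_n).
\]
The pieces $G_{2n+4}$ accumulate exactly at the paths through $S_n$. The pieces $G_2$, $G_3$ and $G_{2n+5}$ accumulate on the whole core. The third summand ensures that every tag is used and that ($\dagger$) holds.

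\subsection{Complexity analysis}
We prove Proposition~\ref{prop:stone}(3). Let $X=X(\cO)$, with core $K$. The letters $U$ and $V$ range over an $A$-computable copy of $\Clop(X)$. All estimates are relative to $A$ and uniform in $j$.

Let $R_j$ be the set of isolated points of $X^{(j)}$. Let $N_j$ be the set of accumulation points of $R_j$ that are not in $\overline{R_{j+1}}$.

\begin{lemma}\label{lem:marker}
For $j\geq2$, the set $N_j$ is the union of the cores of the pieces with tag $j$. The relation $U\cap N_j\neq\emptyset$ is $\Sigma^0_{2j+4}$.
\end{lemma}

\begin{proof}
A piece $G_l$ with $l<j$ misses $R_j$. A piece $G_j$ misses $R_{j+1}$, and in it $R_j$ accumulates exactly on the core. In a piece $G_l$ with $l>j$, an accumulation point of $R_j$ lies in the core of that piece or in the $(j+1)$st derivative of some $E_i$. In both cases it lies in $\overline{R_{j+1}}$. Finally, $K\subseteq\overline{R_{j+1}}$. This proves the first claim.

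The relation $V^{(j)}\neq\emptyset$ is $\Pi^0_{2j}$. Indeed, $V^{(j+1)}\neq\emptyset$ if, and only if, for each $k$ there are $k$ disjoint clopen subsets of $V$ with non-empty $j$th derivative.

If $V$ meets $K$ or the core of a piece, then it contains a clopen Cantor set. Otherwise $V$ is covered by finitely many clopen copies of $2^\omega$ and of spaces $E_i$. Hence $V$ is countable if, and only if, there is no non-zero atomless element below it. This is $\Pi^0_3$.

Now $U$ meets $R_j$ if, and only if, $V^{(j)}\neq\emptyset$ for some countable $V\subseteq U$. For $j\geq2$ this is $\Sigma^0_{2j+1}$. Consequently ``$V\cap R_j$ is infinite'' is $\Pi^0_{2j+2}$, and ``$V\cap R_{j+1}=\emptyset$'' is $\Pi^0_{2j+3}$. Finally, $U$ meets $N_j$ exactly when some $V\subseteq U$ has both of these properties.
\end{proof}

By the first claim of the lemma,
\[
K=\overline{N_2}\cap\overline{N_3}\qquad\text{and}\qquad O_n=K\setminus\overline{N_{2n+4}} .
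\]
So $U$ misses $K$ if, and only if, some $V\subseteq U$ misses $N_2$ while $U\setminus V$ misses $N_3$. This is $\Sigma^0_{11}$. Hence $A^{(11)}$ computes the atomless algebra $\Clop(K)$ as a quotient of $\Clop(X)$, and by back-and-forth it computes an isomorphism with $\Clop(2^\omega)$. That is, there is a homeomorphism $g\colon2^\omega\to K$ such that $A^{(11)}$ computes elements $U_\sigma$ with $U_\sigma\cap K=g([\sigma])$.

We have $g([\sigma])\subseteq O_n$ if, and only if, some $V$ with $V\cap K=U_\sigma\cap K$ misses $N_{2n+4}$. By Lemma~\ref{lem:marker}, this is c.e.~in $A^{(4n+12)}$, uniformly. So the pattern $(g^{-1}(O_n))_{n\in\omega}$ is $A$-effective, and Proposition~\ref{prop:stone} is proved.

\subsection{Turning a Stone space into a subset of $[0,1]$}
Following the idea of~\cite{BBGKM}, we replace isolated points by intervals. The version below creates no extra isolated points.

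Let $X\subseteq2^\omega$ be closed and non-empty, and let $R=\{\sigma:[\sigma]\cap X\neq\emptyset\}$. A \emph{scheme} on $R$ assigns closed intervals $I_\sigma$ to the nodes of $R$ as follows. The root gets $[0,1]$. An only child gets the interval of its parent. If $\sigma$ has two children, we remove from the middle third of $I_\sigma$ a non-empty open interval with rational ends, the \emph{gap at $\sigma$}, and give the two remaining intervals to the children. Let $C(X)$ be $[0,1]$ with all the gaps removed.

The components of $C(X)$ are the sets $I_x=\bigcap_nI_{x\upharpoonright n}$, $x\in X$. If $x$ is isolated, then $I_x$ is a non-degenerate interval, clopen in $C(X)$. Otherwise $I_x$ is a point. The ends of each $I_\sigma$ lie in $C(X)$. So $C(X)$ is perfect and its rational points are dense in it. The projection $C(X)\to X$ is a continuous surjection with connected fibres, and hence
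\begin{equation}\label{eq:clop}
\Clop(C(X))\cong\Clop(X).
\end{equation}

\begin{lemma}\label{lem:homeo}
If $X\cong Y$, then $C(X)\cong C(Y)$, whichever schemes are used.
\end{lemma}

\begin{proof}
Given a homeomorphism $g\colon X\to Y$, map the component over $x$ affinely onto the component over $g(x)$. This bijection is continuous on the clopen intervals. Suppose $z_n\to z$ and $I_x=\{z\}$. Every limit point of the images of the $z_n$ lies over $g(x)$, and there is only one such point. So the map is continuous at $z$ too.
\end{proof}

\begin{lemma}\label{lem:interval}
If $X$ is $\emptyset'$-decidable, then we can uniformly produce
\begin{enumerate}
\item a c.e.~closed set of the form $C(X)$, and
\item a $\Pi^0_1$ subset of $2^\omega$ homeomorphic to $X$.
\end{enumerate}
If $X$ is decidable, then $C(X)$ can be chosen computable closed.
\end{lemma}

\begin{proof}
By the Limit Lemma, $R$ is the pointwise limit of a computable sequence of non-empty finite trees $R[s]$, where all leaves of $R[s]$ have length $s$. For $s\geq1$, let $l_s\leq s-1$ be greatest such that $R[s]$ and $R[s-1]$ agree on strings of length at most $l_s$. Then $l_s\to\infty$.

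(1) List the rationals in $[0,1]$ as $r_0,r_1,\ldots$. At stage $s$ we define a scheme on $R[s]$. We keep the gaps at nodes of length less than $l_s$ and cancel the others. We choose the missing gaps in order of length, so that they avoid $r_0,\ldots,r_s$. Then we enumerate those of $r_0,\ldots,r_s$ that lie in no current gap.

The gaps that are never cancelled form a scheme on $R$. No point of such a gap is enumerated, either before or after the gap is chosen. A rational point of $C(X)$ lies in only finitely many of the gaps ever chosen, and these are all cancelled, so it is eventually enumerated. Thus $C(X)$ is c.e.~closed. If $X$ is decidable, take $R[s]=R\cap2^{\leq s}$. Then no gap is cancelled, so $C(X)$ is also $\Pi^0_1$.

(2) At stage $s$ we assign strings $\tau_\sigma$ to the nodes of $R[s]$, starting with the empty string at the root. Keep $\tau_\sigma$ for $|\sigma|\leq l_s$. For $\sigma$ of length $l_s$, let $\tau$ be the old string of some leaf of $R[s-1]$ extending $\sigma$, and put $\tau_{\sigma\rho}=\tau\rho$ for all non-empty $\rho$ with $\sigma\rho\in R[s]$. The assignment preserves proper extension and incomparability, and it stabilises on each node. The clopen sets $\bigcup\{[\tau_\sigma]:\sigma\text{ a leaf of }R[s]\}$ decrease with $s$. Their intersection is a $\Pi^0_1$ class. By compactness it meets $[\tau_\sigma]$ for each final string $\tau_\sigma$, so $x\mapsto\bigcup_n\tau_{x\upharpoonright n}$ maps $X$ homeomorphically onto it.
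\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Using Kleene--Brouwer orders, fix uniformly computable linear orders $L_i$ such that $i\in S$ if, and only if, $L_i$ is ill-founded. Let $\cO_i$ and $\cO_i^*$ be given by Proposition~\ref{prop:core}. By Proposition~\ref{prop:stone}(2), the spaces $X_i=X(\cO_i^*)$ are uniformly $\emptyset'$-decidable. Let $C_i=C(X_i)$ be the c.e.~closed set from Lemma~\ref{lem:interval}.

If $i\in S$, then $X_i\cong X(\cO_i)$, which has a decidable copy. By Lemmas~\ref{lem:homeo} and~\ref{lem:interval}, $C_i$ is homeomorphic to a computable closed subset of $[0,1]$.

Let $i\notin S$, and let $A$ be low$_k$. Then $\cO_i^*$ is not isomorphic to an $A$-effective pattern. By Proposition~\ref{prop:stone}(3), $\Clop(X_i)$ has no $A$-computable copy. By \eqref{eq:clop} and Fact~\ref{fact:clop}, $C_i$ has no $A$-computably compact presentation. \qed

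\subsection{Proof of Corollary~\ref{cor:index}}
It is an arithmetical property of an index that it describes a compact space, a computably compact space, or a computable Boolean algebra. A homeomorphism between arithmetically presented compact spaces is coded by its values on a dense sequence, and being such a code is arithmetical. Likewise, being an isomorphism of algebras is arithmetical. So all the index sets are $\Sigma^1_1$.

Let $S$ be $\Sigma^1_1$-complete. Hardness in (1) is Theorem~\ref{thm:main}. For (2) and (3), use Lemma~\ref{lem:interval}(2) to obtain uniformly $\Pi^0_1$ classes $Y_i\cong X_i$. Their images in the middle third set are uniformly $\Pi^0_1$ subsets of $[0,1]$. Each $\Clop(Y_i)$ is, uniformly, the quotient of $\Clop(2^\omega)$ by a c.e.~ideal. We saw that $X_i$ has a decidable copy if $i\in S$, and that $\Clop(X_i)$ has no computable copy if $i\notin S$. Together with Fact~\ref{fact:clop}, this gives both reductions. \qed

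\subsection{The duality: Proof of Theorem~\ref{thm:banach}}
From now on $K$ is a compact Polish space. We may assume that it is infinite and that its metric is bounded by $1$.

\subsubsection{From $\mathcal{C}[K;\mathbb{R}]$ to $K$}
We recognise the point evaluations by slices of the dual ball, as in Choquet's lemma. Let $(e_i)$ list the special points of norm less than $1$ in a computable Banach presentation of $\mathcal{C}[K;\mathbb{R}]$. The map $\mu\mapsto(\mu(e_i))_i$ identifies the dual unit ball, in the weak$^*$ topology, with
\[
B=\Big\{t\in[-1,1]^\omega:\Big|\sum q_it_i\Big|\leq\Big\|\sum q_ie_i\Big\|\text{ for all finite rational sequences }(q_i)\Big\}.
\]
This set is $\Pi^0_1$. Let $Z=\{\pm\ev_x:x\in K\}\subseteq B$, where $\ev_x$ is evaluation at $x$. We claim that an open set $V\subseteq[-1,1]^\omega$ meets $Z$ if, and only if,
\begin{equation}\label{eq:slice}
\{t\in B:t_i\geq r\}\subseteq V\quad\text{for some $i$ and some rational $r<\|e_i\|$.}
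\end{equation}
The set on the left meets $Z$, because $|e_i|$ attains its maximum on $K$. Conversely, suppose $\pm\ev_x\in V$, and let $g=\pm(1-d(\cdot,x))$, with the same sign. By the Riesz representation theorem, $\pm\ev_x$ is the only $\mu\in B$ with $\mu(g)=1$. By compactness, there is a rational $\varepsilon>0$ such that $V$ contains all $\mu\in B$ with $\mu(g)\geq1-3\varepsilon$. Then \eqref{eq:slice} holds for $r=1-2\varepsilon$ and any $e_i$ within $\varepsilon$ of $g$.

Since $[-1,1]^\omega$ is computably compact, \eqref{eq:slice} is a c.e.~condition on c.e.~open sets $V$. Fix $i$ such that $e_i$ is strictly positive. Then $Z\cap\{t:t_i>0\}=\{\ev_x:x\in K\}$. This set is therefore c.e.~closed, and it is homeomorphic to $K$.

\subsubsection{From $K$ to $\mathcal{C}[K;\mathbb{R}]$}
The obstacle described in~\cite{BBGKM} is that a point of $K$ that appears late may increase the supremum of a function. We remove it by making the value at each new point a convex combination of earlier values. The coefficients come from peaked partitions of unity, a tool of Michael and Pe{\l}czy\'nski~\cite{MP}. Since we cannot compute finite nets in $K$, we choose the partitions by a finite injury argument.

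Passing to a subsequence, assume that the special points $x_0,x_1,\ldots$ are distinct. By recursion on $a$ we define:
\begin{itemize}
\item a \emph{parent} $a^-$, with $a^-<a$ for $a\geq1$;
\item a closed set $U_a\subseteq K$, and a continuous map $\Phi_a$ from $U_a$ to probability vectors on $\{0,\ldots,a\}$;
\item a rational $\delta_a>0$, and a computable relation ``$a$ accepts $n$''.
\end{itemize}
Put $0^-=0$, $U_0=K$, $\Phi_0\equiv(1)$ and $\delta_0=1$. The number $0$ accepts every $n$.

Let $a\geq1$. Let $a^-$ be the largest $b$ in the chain $a-1,(a-1)^-,\ldots,0$ such that $b$ and all its ancestors accept $a$. For $y\leq a$ put $r_{a,y}=\min(\delta_{a^-},\delta_{y^-})$, and define
\begin{gather*}
U_a=\{x:d(x,x_y)\leq2r_{a,y}\text{ for some }y\leq a\},\\
w_y(x)=\max\big(0,3r_{a,y}-d(x,x_y)\big)\prod_{z\leq a,\ z\neq y}d(x,x_z),\qquad
\Phi_a(x)_y=\frac{w_y(x)}{\sum_{z\leq a}w_z(x)}.
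\end{gather*}
Compute a rational $\eta>0$ below all $r_{a,y}$ and below half of each distance between $x_0,\ldots,x_a$. On $U_a$ the denominator is at least $\eta^{a+1}$. Indeed, if $x$ is within $\eta$ of some $x_z$, then $w_z(x)\geq\eta^{a+1}$; otherwise $w_y(x)\geq\eta^{a+1}$ for any $y$ witnessing $x\in U_a$. So we can compute a Lipschitz constant for $\Phi_a$, and then a rational $\delta_a\leq\delta_{a-1}/2$ such that
\begin{equation}\label{eq:mod}
x,x'\in U_a\text{ and }d(x,x')\leq6\delta_a\ \Longrightarrow\ \|\Phi_a(x)-\Phi_a(x')\|_1\leq2^{-a}.
\end{equation}
Note that $\Phi_a(x_y)$ is the $y$th unit vector for $y\leq a$. Finally, by approximating distances, define acceptance so that
\[
\exists y\leq a\ \ d(x_n,x_y)<r_{a,y}\ \Longrightarrow\ a\text{ accepts }n\ \Longrightarrow\ x_n\in U_a .
\]

Call $N$ \emph{permanent} if every $n>N$ is a descendant of $N$. In that case $U_N$ contains all special points, so $U_N=K$.

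\begin{lemma}\label{lem:perm}
The number $0$ is permanent, and every permanent number has a permanent child.
\end{lemma}

\begin{proof}
The first claim is clear. Let $N$ be permanent; then $N+1$ is a child of $N$. Let $c$ be any child of $N$. By induction, each number after $c$ and before the next child of $N$ is a descendant of $c$. So if there is a next child $c'$, then $c$ lies in the chain of $c'-1$, and $c$ does not accept $c'$. For every child $y\leq c$ of $N$ we have $r_{c,y}=\delta_N$, and hence $d(x_{c'},x_y)\geq\delta_N$. By compactness, $N$ has only finitely many children. The last one is permanent.
\end{proof}

Say that $v\colon\omega\to\mathbb{R}$ is \emph{harmonic above $N$} if
\begin{equation}\label{eq:harm}
v(n)=\sum_{y\leq n^-}\Phi_{n^-}(x_n)_y\,v(y)\qquad\text{for all }n>N.
\end{equation}
Such a $v$ is determined by the arbitrary values $v(0),\ldots,v(N)$, and $\|v\|_\infty=\max_{y\leq N}|v(y)|$. The sequences that are harmonic above some $N$ form a linear space $\mathcal{E}$. Those given by finite tuples of rationals are uniformly computable and dense in $\mathcal{E}$. The norm of a rational linear combination of them is a maximum of finitely many computable reals, uniformly. So the completion of $\mathcal{E}$ has a computable Banach presentation. It remains to identify this completion.

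\begin{lemma}\label{lem:walk}
Let $N$ be permanent and let $v$ be harmonic above $N$. Define $v_N\in\mathcal{C}[K;\mathbb{R}]$ by $v_N(x)=\sum_{y\leq N}\Phi_N(x)_y\,v(y)$. Then $|v(n)-v_N(x_n)|\leq2^{-N}\|v\|_\infty$ for all $n$.
\end{lemma}

\begin{proof}
Call $n$ \emph{terminal} if $n\leq N$ or $n^-=N$. For terminal $n$ we have $v(n)=v_N(x_n)$. For other $n$, apply \eqref{eq:harm} repeatedly. This writes $v(n)$ as a convex combination of values $v(n_t)=v_N(x_{n_t})$, over sequences $n=n_0>\cdots>n_t$ in which only $n_t$ is terminal and each $n_{i+1}$ is in the support of $\Phi_{n_i^-}(x_{n_i})$.

Fix such a sequence and $i<t$. The number $a=n_i^-$ is greater than $N$, so $a^-\geq N$. Hence
\[
d(x_{n_i},x_{n_{i+1}})<3r_{a,n_{i+1}}\leq3\min\big(\delta_N,\delta_{n_{i+1}^-}\big).
\]
Since $n_{i+1}\leq n_i^-$, we have $n_1^->\cdots>n_{t-1}^->N$. Use the first term of the minimum for the last step, and the second term for all other steps. This gives
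\[
d(x_n,x_{n_t})\leq3\delta_N+3\sum_{b>N}\delta_b\leq6\delta_N .
\]
The lemma now follows from \eqref{eq:mod}.
\end{proof}

Regard $\mathcal{C}[K;\mathbb{R}]$ as a closed subspace of $\ell_\infty$ via the isometry $g\mapsto(g(x_n))_n$. Let $N$ run through the infinite chain of permanent numbers given by Lemma~\ref{lem:perm}. By Lemma~\ref{lem:walk}, every $v\in\mathcal{E}$ is the limit of the $v_N$. So $\mathcal{E}\subseteq\mathcal{C}[K;\mathbb{R}]$.

Conversely, let $g\in\mathcal{C}[K;\mathbb{R}]$. Let $v$ be harmonic above $N$, with $v(y)=g(x_y)$ for $y\leq N$. Then $v_N(x)$ is an average of values of $g$ at points within $3\delta_{N^-}$ of $x$, and $\|v-v_N\|\leq2^{-N}\|g\|$. Along the chain $N^-\to\infty$, so $\|v-g\|\to0$ by uniform continuity. Thus $\mathcal{E}$ is dense in $\mathcal{C}[K;\mathbb{R}]$, and Theorem~\ref{thm:banach} is proved. \qed

\end{document}
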